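\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newcommand{\Cart}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HdR}{H^1_{\mathrm{dR}}}
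\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Dieudonn\'e modules of van der Geer--van der Vlugt curves]
{Dieudonn\'e modules, Ekedahl--Oort types and maximality\\
of van der Geer--van der Vlugt curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $p$ and any monic additive polynomial
$R=\sum_{\nu=0}^ha_\nu x^{p^\nu}$, we determine the Dieudonn\'e module of the
$p$-torsion of the Jacobian of $y^p-y=xR(x)$. It is a graded module built from the
degree filtration of $k[x_0,\dots,x_{h-1}]/(x_0^p,\dots,x_{h-1}^p)$ and one explicit
operator. This refines the computation of the Cartier ranks by Almeida Filho,
Tafazolian and Vieira. We deduce that the Ekedahl--Oort type is constant on the locus
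$a_0=0$ exactly when $h=1$, and on the locus $a_0\ne0$ exactly when $p=3$ and
$h\le2$. For $h=1$ we give the general type and all superspecial ranks in closed
form. We also show that their bound $n\ge h+1$ for maximality or minimality over
$\F_{p^{2n}}$ is attained for all $p$ and $h$, and that for $p\ge5$ the
Ekedahl--Oort type decides which curves attain it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $C$ be a
smooth projective curve over $k$. By a theorem of Oda \cite{Oda}, the Dieudonn\'e
module of $\Jac(C)[p]$ is $\HdR(C)$ with its Frobenius $F$ and Verschiebung $V$. Its
isomorphism class is the Ekedahl--Oort type of $C$ \cite{Oort,Moonen}. The Cartier
operator $\Cart$ is the restriction of $V$ to $V\HdR(C)=H^0(C,\Omega^1)$. The ranks
of its powers therefore describe $V$ alone, while the Ekedahl--Oort type records how
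$V$ and $F$ interact.

We assume that $p$ is odd and $h\ge1$, and consider the curves
\begin{equation}\label{eq-family}
 C_R:\qquad y^p-y=xR(x),\qquad R(x)=\sum_{\nu=0}^{h}a_\nu x^{p^\nu},\qquad a_h\neq0,
\end{equation}
of genus $g=p^h(p-1)/2$. Over $k$ we always rescale $x$ so that $a_h=1$; this does
not affect which $a_\nu$ vanish. The family goes back to van der Geer and van der
Vlugt \cite{vdGvdV}, who worked in characteristic $2$. For odd $p$ its automorphisms
and zeta functions are studied in \cite{BHMSSV}, and Ito, Takeuchi and Tsushima
\cite{ITT} parametrize its maximal and minimal members over a finite field.

Ekedahl--Oort types have been computed for Hermitian curves \cite{PriesWeir}, for
certain Fermat quotients \cite{PriesUlmer}, and for double covers of ordinary curves
in characteristic $2$ \cite{ElkinPries,BGK}. For the family \eqref{eq-family} the
closest work is that of Almeida Filho, Tafazolian and Vieira \cite{AFTV}. They compute
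the ranks of all powers of $\Cart$ and find that, for given $p$ and $h$, there are just
two rank sequences, one for $a_0=0$ and one for $a_0\ne0$. They deduce that if
$a_0\ne0$, then a form of $C_R$ that is maximal or minimal over $\F_{p^{2n}}$ has
$n\ge h+1$. They ask for the Ekedahl--Oort type and whether it is constant on each of
the two loci \cite[Question~9.6]{AFTV}, and they ask when $n=h+1$ occurs
\cite[Question~10.4]{AFTV}.

\subsection*{Main results}
Write $H=\HdR(C_R)$, $P=p-1$ and $M=P/2$, and put
\[
 S=k[x_0,\dots,x_{h-1}]/(x_0^p,\dots,x_{h-1}^p),\qquad
 q=x_0\sum_{\nu=0}^{h-1}a_\nu x_\nu,\qquad \exp(u)=\sum_{n=0}^{P}\frac{u^n}{n!}.
\]
Let $\Phi$ be the $p$-linear bijection of $S$ given by
\begin{equation}\label{eq-Phi}
 \Phi\big(x_0^{i_0}\cdots x_{h-1}^{i_{h-1}}\big)
 =\exp(q)\,\frac{x_0^{P-i_{h-1}}}{(P-i_{h-1})!}\,x_1^{i_0}\cdots x_{h-1}^{i_{h-2}}.
\end{equation}
For $d\in\Z$ let $S^d$ be the span of the monomials of degrees $d,d+2,d+4,\dots$. Then
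$\Phi^{\pm1}S^d\subseteq S^{d-P}$.

\begin{mainthm}\label{thm-A}
For every $R$, the Dieudonn\'e module $H$ is isomorphic to
\[
 D=\bigoplus_{d\in\Z}D_d,\qquad D_d=S^d/S^{d+2P},
\]
where $F,V\colon D_d\to D_{d-P}$ are induced by $\Phi$ and $-\Phi^{-1}$.
\end{mainthm}

The Ekedahl--Oort type is read off from the canonical filtration. For a subspace
$N\subseteq H$ put $T_0N=VN$ and $T_1N=F^{-1}N$. For a word
$\eps=\eps_1\cdots\eps_r$ in the letters $0,1$ put
$T_\eps=T_{\eps_1}\cdots T_{\eps_r}$. The canonical filtration consists of the spaces
$H(\eps)=T_\eps H$. We shall identify $H$ with the space that has the basis
\[
 \omega_{i,j}=x^i\frac{y^j}{j!}\,dx,\qquad
 (i,j)\in\cI=\{0,\dots,p^h-1\}\times\{0,\dots,p-2\}.
\]
If $i=\sum i_\nu p^\nu$ in base $p$, define
\begin{equation}\label{eq-lambda}
 \lambda_t=j+i_{h-1}+\dots+i_{h-t}\quad(0\le t\le h),\qquad
 c_t=\lfloor\lambda_t/P\rfloor-\lfloor\lambda_{t-1}/P\rfloor\in\{0,1\}.
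\end{equation}
We call $c_1\cdots c_h$ the \emph{word} of $(i,j)$.

\begin{mainthm}\label{thm-B}
\leavevmode
\begin{enumerate}
\item If $\eps$ has length $r\le h$, then $H(\eps)$ is spanned by the $\omega_{i,j}$
with $c_1\cdots c_r\le\eps$ in the lexicographic order. In particular it is
independent of $R$.
\item For $1\le b\le h$, one has $F^hH\subseteq V^bH$ if and only if
$a_0=\dots=a_{b-1}=0$. Thus the Ekedahl--Oort type determines the inseparable degree
of $R$.
\end{enumerate}
\end{mainthm}

The words $0\cdots0$ in (i) give \cite[Theorem~A]{AFTV}. The case $b=1$ of (ii) is, by
duality, the criterion for $\Cart^h=0$ in \cite[Theorem~B]{AFTV}.

A curve of genus $g$ over $\F_{p^{2n}}$ is called \emph{maximal} or \emph{minimal} if
it has $p^{2n}+1+2gp^n$ or $p^{2n}+1-2gp^n$ rational points, respectively.

\begin{mainthm}\label{thm-C}
\leavevmode
\begin{enumerate}
\item For all $p$ and $h$ there are both maximal and minimal curves
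\eqref{eq-family} over $\F_{p^{2h+2}}$ with $a_0\ne0$.
\item Let $p\ge5$ and $a_0\ne0$. Then $C_R$ is isomorphic over $k$ to a maximal or
minimal curve over $\F_{p^{2h+2}}$ if and only if $F^{h+1}H=V^{h+1}H$. Only finitely
many monic $R$ of degree $p^h$ with $a_0\ne0$ have this property.
\end{enumerate}
\end{mainthm}

The constancy question can now be answered for every $p$ and $h$.

\begin{mainthm}\label{thm-D}
The Ekedahl--Oort type of $C_R$ is constant on the locus $a_0=0$ if and only if
$h=1$. It is constant on the locus $a_0\neq0$ if and only if $(p,h)=(3,1)$ or
$(3,2)$.
\end{mainthm}

For $h=1$ we go further. For $1\le m\le n$ let $K_{m,n}$ be the module with basis
$u_i,w_i$ ($i\in\Z/n$) and
\[
 Fu_i=Vu_{i-m}=w_i\quad(0\le i<m),\qquad
 Vw_i=u_i,\ \ Fw_i=u_{i-m}\quad(m\le i<n),
\]
all other values on basis vectors being zero. The module $K_{1,1}$ belongs to a
supersingular elliptic curve. Its multiplicity as a direct summand of $H$ is the
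\emph{superspecial rank} (see \cite{AchterPries}).

\begin{mainthm}\label{thm-E}
Let $R=x^p+a_0x$.
\begin{enumerate}
\item For all but finitely many $a_0\in k$, one has
$H\cong\bigoplus_{m=1}^{M}(K_{m,M}\oplus K_{m,M+1})$.
\item Let $v_1,v_2$ be an $\F_p$-basis of the roots of $x^{p^2}+2a_0^px^p+x$, and let
$\delta=[\F_{p^2}(v_1/v_2):\F_{p^2}]\le\infty$. The superspecial rank of $C_R$ is
\[
 M+2\sum_{1\le m\le M/\delta}(p-2\delta m).
\]
At least $(p+1)/2$ Ekedahl--Oort types occur as $a_0$ varies.
\end{enumerate}
\end{mainthm}

Theorem~\ref{thm-A} gives the type of every $C_R$ through a finite recursion on
subspaces of $S$ (Corollary~\ref{cor-recursion}). We obtain a closed list of the
indecomposable summands only in special cases; see Question~\ref{q-generic}. We do not
consider curves outside the family, which are the subject of the last part of
\cite[Question~9.6]{AFTV}.

\subsection*{Relation to earlier work}
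Our formula for $V$ is the Cartier expansion of \cite{AFTV}, applied to a larger space
of differentials. We add a formula for $F$ and filter $H$ by sums of base-$p$ digits,
as is customary in $p$-adic estimates for exponential sums (see \cite{Blache}). The
associated graded module is $D$. Passing to an associated graded module can change
the Ekedahl--Oort type, and the main point of this paper is that here it does not.

Digit permutations like the one in Section~\ref{sec-short} appear in
\cite{PriesWeir,PriesUlmer}. The operator $\Phi$ is modelled on the Weil
representation; for the Weil modules in characteristic $p$ see \cite{SZ}. The
three-step modules of Section~\ref{sec-h1} are of the kind used by Harashita
\cite{Harashita} and Hoeve \cite{Hoeve}. Theorem~\ref{thm-C}(i) is an elementary use
of quadratic forms of rank two, a known source of maximal curves \cite{AnbarMeidl},
and the curves it produces are among those parametrized in \cite{ITT}.

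\subsection*{Organization}
After the preliminaries, Sections~\ref{sec-basis} and~\ref{sec-expansion} describe
$H$, $F$ and $V$. Sections~\ref{sec-short} and~\ref{sec-long} prove
Theorems~\ref{thm-A} and~\ref{thm-B}. Sections~\ref{sec-finite}, \ref{sec-variation}
and~\ref{sec-h1} prove Theorems~\ref{thm-C}, \ref{thm-D} and~\ref{thm-E}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Dieudonn\'e modules}
A \emph{$\mathrm{BT}_1$ module} is a finite-dimensional $k$-space $B$ with a
$p$-linear map $F$ and a $p^{-1}$-linear map $V$ such that $\ker F=VB$ and
$\ker V=FB$. The module $H$ is one, of dimension $2g$, with $F$ and $V$ of rank $g$.
Define $T_\eps$ and $B(\eps)$ as in the introduction.

We have $T_0N\subseteq VB\subseteq T_1N'$ for all subspaces $N,N'$, so among words of a
fixed length $B(\eps)$ increases with $\eps$. Moreover $T_00=0$, $T_10=T_0B$ and
$T_1B=B$. Hence $T_\eps0=B(\eps^-)$, where $\eps^-$ is the predecessor of $\eps$, and
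$T_\eps0=0$ if $\eps=0\cdots0$. From $\ker V=FB$ we also get
\begin{equation}\label{eq-dim}
 \dim VN+\dim F^{-1}N=\dim N+\dim\ker F .
\end{equation}

The following classification is due to Kraft, Oort \cite{Oort} and Moonen
\cite{Moonen}. It is presented in \cite[Section~3]{PriesUlmer} in the dual form that
uses $F$ and $V^{-1}$.

\begin{proposition}\label{prop-class}
Let $B$ and $B'$ be $\mathrm{BT}_1$ modules.
\begin{enumerate}
\item If $\dim B(\eps)=\dim B'(\eps)$ for all words $\eps$, then $B\cong B'$.
\item The indecomposable $\mathrm{BT}_1$ modules are indexed by primitive cyclic
words, with $K_{1,1}$ corresponding to $01$. The multiplicity of a primitive word
$\eps$ in $B$ is the dimension of $T_\eps^rB/T_\eps^r0$ for large $r$. The composite
of $V$ and $F^{-1}$ prescribed by $\eps$ induces a bijection of this quotient.
\end{enumerate}
\end{proposition}

By (i), multiplying $F$ or $V$ by a nonzero constant does not change the isomorphism
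class. We also use Lang's theorem: for $e\ne0$, a $p^e$-linear bijection of a
finite-dimensional $k$-space has a basis of fixed vectors.

\subsection{The operator $\Phi$}
Regard $S$ as a subring of $k[x_0,x_1,\dots]/(x_0^p,x_1^p,\dots)$. Let $\sigma$ raise
coefficients to the $p$-th power and send $x_\nu$ to $x_{\nu+1}$. We write
$[\mu]\phi$ for the coefficient of a monomial $\mu$ in $\phi$, the remaining variables
being treated as constants. If $u$ and $u'$ are multiples of the same variable, then
$\exp(u+u')=\exp(u)\exp(u')$.

Write $\Phi=\exp(q)\Phi_0$. The factor $\exp(q)$ has inverse $\exp(-q)$, and both
preserve each $S^d$. The map $\Phi_0$ permutes the monomials up to nonzero scalars and
changes the degree by the even number $P-2i_{h-1}\in[-P,P]$. Hence
$\Phi^{\pm1}S^d\subseteq S^{d-P}$. In $D_d$, the kernel of $F$ and the image of $V$
both equal $\Phi^{-1}S^{d+P}/S^{d+2P}$, and likewise with $F$ and $V$ exchanged. So
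$D$ is a $\mathrm{BT}_1$ module.

\begin{lemma}\label{lem-Phi}
Put $Q=q+x_0x_h$ and $\beta_{il}=a_{l-i}^{p^i}$. For $\phi\in S$ and $r\ge1$,
\begin{gather}
 \Phi\phi=[x_h^P]\big(\exp(Q)\,\sigma\phi\big),\qquad
 -\Phi^{-1}\phi=\sigma^{-1}[x_0^P]\big(\exp(-Q)\,\phi\big),\label{eq-kernel}\\
 \Phi^r\phi=[x_h^P\cdots x_{h+r-1}^P]
 \Big(\sigma^r\phi\cdot\prod_{i=0}^{r-1}\prod_{l=i}^{i+h}\exp(\beta_{il}x_ix_l)\Big).
 \label{eq-iterate}
\end{gather}
\end{lemma}

\begin{proof}
Since $\exp(\pm Q)=\exp(\pm q)\exp(\pm x_0x_h)$, it suffices to prove
\eqref{eq-kernel} for $q=0$. The first formula is then \eqref{eq-Phi}. The second
follows from $c!\,(P-c)!\equiv(-1)^{c+1}\pmod p$. Iterating the first gives
\eqref{eq-iterate}.
\end{proof}

\section{A basis of de Rham cohomology}\label{sec-basis}

Put $f=xR(x)$, so that $dy=-f'\,dx$ with $f'=R(x)+a_0x$. The curve $C_R$ has one point
$\infty$ at infinity. There $x$ and $y$ have poles of orders $p$ and $p^h+1$, and
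$\operatorname{div}(dx)=(p^hP-2)\infty$ \cite[Proposition~6.4.1]{Stichtenoth}.

Cover $C_R$ by $C'=C_R\setminus\{\infty\}$ and $C''=C_R\setminus\{x=0\}$. A function
$\phi$ on $C'\cap C''$ is uniquely a combination of monomials $x^ay^b$ with $a\in\Z$
and $0\le b\le P$. Write $\phi=\phi_++\phi_-$, according as $a\ge0$ or $a<0$, and use
the same notation for differentials $\phi\,dx$.

A class in $H$ is represented by a pair $[\omega,\phi]$, where $\omega$ is regular on
$C'$, $\phi$ is regular on $C'\cap C''$, and $\omega-d\phi$ is regular on $C''$. The
coboundaries are the pairs $[d\phi',\phi'-\phi'']$ with $\phi'$ regular on $C'$ and
$\phi''$ regular on $C''$. By \cite[Section~5]{Oda},
\[
 F[\omega,\phi]=[0,\phi^p],\qquad V[\omega,\phi]=[\Cart\omega,0].
\]

Put $\theta(\phi)=-\big(d(\phi_-)\big)_+$ and
$\phi_{i,j}=x^{i-p^h}y^{j+1}/(j+1)!$ for $i\in\Z$ and $-1\le j\le p-2$. Since
$\deg f'=p^h$, we have $\theta(\phi_{i,j})=0$ unless $(i,j)\in\cI$. For $(i,j)\in\cI$,
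\begin{equation}\label{eq-theta}
 \theta_{i,j}:=\theta(\phi_{i,j})=(x^{i-p^h}f')_+\frac{y^j}{j!}\,dx
 =\omega_{i,j}+\sum_{\substack{0\le\nu<h\\ i\ge p^h-p^\nu}}
 a'_\nu\,\omega_{i-p^h+p^\nu,j},
\end{equation}
where $a_0'=2a_0$ and $a_\nu'=a_\nu$ for $\nu>0$.

\begin{lemma}\label{lem-basis}
The map $\iota[\omega,\phi]=\omega-d(\phi_+)$ is an isomorphism from $H$ onto
$\Span\{\omega_{i,j}:(i,j)\in\cI\}$. Under it, $V=\Cart$ and
$F\theta_{i,j}=\theta(\phi_{i,j}^p)$.
\end{lemma}

\begin{proof}
The monomials $x^ay^b$ have distinct valuations at $\infty$. So if $\phi''$ is regular
on $C''$, then $\phi''_+$ is constant. Hence $\iota$ is well defined.

The differential $(d\phi_{i,j})_-$ is a combination of terms $x^{-a}y^b\,dx$ in which
either $a\ge1$ and $b\le p-2$, or $a\ge2$ and $b=P$. Such a term has valuation
$pa-(p^h+1)b+p^hP-2\ge0$ at $\infty$. Thus $[\theta_{i,j},-\phi_{i,j}]$ is a cocycle,
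and $\iota$ sends it to $\theta_{i,j}$. By \eqref{eq-theta}, the $\theta_{i,j}$ form a
basis of the span of the $\omega_{i,j}$. This span has dimension $p^hP=\dim H$, which
proves the first claim.

Since $\Cart$ kills exact forms, $\iota V=\Cart\iota$. Finally, with
$\psi=\phi_{i,j}^p$ we have $\iota[0,-\psi]=d(\psi_+)$. This form is regular on $C'$
and equals $-d(\psi_-)$, so it is $\theta(\psi)$.
\end{proof}

From now on we identify $H$ with its image under $\iota$.

\section{The Frobenius and Cartier expansions}\label{sec-expansion}

For $\bn=(n_0,\dots,n_h)\in\Z_{\ge0}^{h+1}$ write $|\bn|=\sum n_\nu$,
$\langle\bn\rangle=\sum n_\nu(1+p^\nu)$ and
$a_{\bn}=\prod a_\nu^{n_\nu}/n_\nu!$.

\begin{proposition}\label{prop-expansion}
For $(i,j)\in\cI$,
\begin{align}
 V\omega_{i,j}&=\sum_{i+\langle\bn\rangle=pi'+P}(-1)^{|\bn|}a_{\bn}^{1/p}\,
 \omega_{i',j-|\bn|},\label{eq-V}\\
 F\theta_{i,j}&=\sum_{pi+\langle\bn\rangle=i'+Pp^h}a_{\bn}\,\theta_{i',j-|\bn|}.
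 \label{eq-F}
\end{align}
Both sums run over pairs $(\bn,i')$ with $|\bn|\le j$ and $0\le i'<p^h$.
\end{proposition}

\begin{proof}
For \eqref{eq-V}, expand $y^j=(y^p-f)^j$ as in \cite[Proposition~4.2]{AFTV}. The
operator $\Cart$ sends $\psi^px^{pi'+P}dx$ to $\psi x^{i'}dx$ and kills
$\psi^px^a\,dx$ for $a\not\equiv P\pmod p$. The bound $i'<p^h$ is automatic, because
$i+\langle\bn\rangle<p^{h+1}$. For \eqref{eq-F}, expand
$\phi_{i,j}^p=x^{pi-p^{h+1}}(y+f)^{j+1}/(j+1)!$ and apply $\theta$.
\end{proof}

Let $s(i)$ be the sum of the base-$p$ digits of $i$. The \emph{weight} of $(i,j)$ is
$\wt=s(i)+2j$. Primes will denote the quantities attached to the index $(i',j')$ of a
term on the right of \eqref{eq-theta}, \eqref{eq-V} or \eqref{eq-F}.

\begin{lemma}\label{lem-digits}
\leavevmode
\begin{enumerate}
\item For a term of the sum in \eqref{eq-theta}, $\lambda'_t\le\lambda_t$ for all $t$,
and $\wt-\wt'$ is a positive multiple of $P$.
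\item For a term of \eqref{eq-V} or \eqref{eq-F}, $\wt-\wt'$ is a positive multiple of
$P$. It equals $P$ exactly when no carry occurs in adding the $2|\bn|$ powers of $p$
that make up $\langle\bn\rangle$ to $i$, respectively to $pi$.
\item Let $0\le t<h$. Then $\lambda'_{t+1}\le\lambda_t$ in \eqref{eq-V}, and
$\lambda'_t\le\lambda_{t+1}-P$ in \eqref{eq-F}.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the digits $i_\nu,\dots,i_{h-1}$ all equal $P$ and are replaced by $0$. In
(ii), each carry lowers a digit sum by $P$. So if there are $\kappa$ carries, then
$s(i')+P=s(i)+2|\bn|-\kappa P$, and $\wt-\wt'=(\kappa+1)P$.

For (iii), let $u=i$ or $u=pi$ respectively, and let $u_0$ be its last digit. Then
\[
 \Big\lfloor\frac{u+\langle\bn\rangle}{p}\Big\rfloor
 =\Big\lfloor\frac up\Big\rfloor+e+\sum_{\nu\ge1}n_\nu p^{\nu-1},\qquad
 e=\Big\lfloor\frac{u_0+|\bn|+n_0}{p}\Big\rfloor .
\]
We claim that $e\le n_0$. For $n_0\ge1$ this follows from $u_0+|\bn|\le2p-3$. For
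$n_0=0$, either $u_0+|\bn|\equiv-1\pmod p$ or $u_0=0$, so $u_0+|\bn|<p$.

Thus at most $|\bn|$ powers of $p$ are added to $\lfloor u/p\rfloor$. Let $s_b$ be the
sum of the digits in positions $\ge b$. Adding one power of $p$ raises any $s_b$ by at
most $1$. Hence $s_b(u+\langle\bn\rangle)\le s_b(u)+|\bn|$ for $b\ge1$. Taking
$b=h-t$ and using $j'=j-|\bn|$ gives both inequalities.
\end{proof}

Let $H_{\le w}$ be the span of the $\omega_{i,j}$ of weight at most $w$. By
Lemma~\ref{lem-digits}, $\theta_{i,j}$ and $\omega_{i,j}$ have the same class
$\bar\omega_{i,j}$ in $\gr H$, and $F$ and $V$ induce maps
$\gr_wH\to\gr_{w-P}H$. The lemma also shows that $H$ is a direct sum of submodules
indexed by the weight modulo $P$.

\begin{proposition}\label{prop-gr}
There is an isomorphism $\gr H\cong D$ compatible with $F$ and $V$. It sends
$\bar\omega_{i,j}$, of weight $w$, to the class of
$x_0^{i_0}\cdots x_{h-1}^{i_{h-1}}$ in $D_d$, where $d=w+2-2P$.
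\end{proposition}

\begin{proof}
As $j$ runs from $P-1$ down to $0$, the degree $w-2j$ runs over
$d,d+2,\dots,d+2P-2$. So the map is bijective. By Lemma~\ref{lem-digits}(ii), the
terms of \eqref{eq-V} and \eqref{eq-F} that survive in $\gr H$ are those without
carries. Now insert
$\exp(\pm Q)=\sum_{|\bn|\le P}(\pm1)^{|\bn|}a_\bn\prod_\nu(x_0x_\nu)^{n_\nu}$ in
\eqref{eq-kernel}. The relations $x_\nu^p=0$ remove exactly the terms with carries.
The terms with $|\bn|>j$ lie in $S^{d+P}$, so they vanish in $D_{d-P}$. The remaining
terms agree.
\end{proof}

For a subspace $N\subseteq H$ we regard $\gr N$ as a subspace of $D$. It has the same
dimension as $N$.

\begin{lemma}\label{lem-gr}
One has $\gr(VN)\supseteq V\gr N$ and $\gr(F^{-1}N)\subseteq F^{-1}\gr N$. If
$\dim VN\le\dim V\gr N$, then both inclusions are equalities.
\end{lemma}

\begin{proof}
The inclusions follow by taking leading terms, and the hypothesis makes the first an
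equality. On $D$ the ranks of $F$ and $V$ are at most their ranks $g$ on $H$, and they
add up to $2g$. So $\ker F$ has dimension $g$ in both modules. Now \eqref{eq-dim}
shows that the two sides of the second inclusion have the same dimension.
\end{proof}

\section{Short words: proof of Theorem~\ref{thm-B}(i)}\label{sec-short}

For a word $\eps$ of length $r\le h$, let $U(\eps)\subseteq H$ be the span of the
$\omega_{i,j}$ with $c_1\cdots c_r\le\eps$. Define $U^-(\eps)$ in the same way with
strict inequality. Bars denote the associated graded subspaces of $D$. Since
$c_1+\dots+c_t=\lfloor\lambda_t/P\rfloor$, lowering some of the $\lambda_t$ cannot
raise the word.

On $D$ we have $F=\exp(q)F_0$ and $V=V_0\exp(-q)$, where $F_0$ and $V_0$ are induced
by $\Phi_0$ and $-\Phi_0^{-1}$. Define a permutation $(i,j)\mapsto(i^*,j^*)$ of $\cI$
by
\begin{equation}\label{eq-perm}
 (i^*_0,\dots,i^*_{h-1})=(i_1,\dots,i_{h-1},P-i_0),\qquad j^*\equiv i_0+j\pmod P .
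\end{equation}

\begin{lemma}\label{lem-monomial}
Let $(i,j)$ have word $c_1\cdots c_h$.
\begin{enumerate}
\item If $i_0+j\ge P$, then $(i^*,j^*)$ has word $0c_1\cdots c_{h-1}$. Moreover
$V_0\bar\omega_{i,j}\in k^\times\bar\omega_{i^*,j^*}$ and
$F_0\bar\omega_{i^*,j^*}=0$.
\item If $i_0+j<P$, then $(i^*,j^*)$ has word $1c_1\cdots c_{h-1}$. Moreover
$F_0\bar\omega_{i^*,j^*}\in k^\times\bar\omega_{i,j}$ and $V_0\bar\omega_{i,j}=0$.
\item If $\eps$ has length less than $h$, then $\exp(\pm q)$ preserves $\bar U(\eps)$
and $\bar U^-(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $j^*=i_0+j-P$. Hence $\lambda^*_{t+1}=\lambda_t$ for $0\le t<h$, and
$\wt^*=\wt-P$. In (ii), $j^*=i_0+j$. Hence $\lambda^*_{t+1}=\lambda_t+P$ and
$\wt^*=\wt+P$. The assertions follow from \eqref{eq-Phi} and $F_0V_0=V_0F_0=0$.

For (iii), multiplication by $x_0x_\nu$ either kills $\bar\omega_{i,j}$, or lowers $j$
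by one and adds one to $i_0$ and one to $i_\nu$. For $t<h$ the sum $\lambda_t$ does
not involve $i_0$, so it does not increase.
\end{proof}

\begin{proposition}\label{prop-short}
If $\eps$ has length at most $h$, then $H(\eps)=U(\eps)$ and $D(\eps)=\bar U(\eps)$.
\end{proposition}

\begin{proof}
The empty word is clear. Assume the statement for a word $\eps$ of length less than
$h$. Lemma~\ref{lem-monomial} gives
\[
 V\bar U(\eps)=V_0\bar U(\eps)=\bar U(0\eps),\qquad
 F^{-1}\bar U(\eps)=F_0^{-1}\bar U(\eps)=\bar U(1\eps).
\]
By Lemma~\ref{lem-digits}(iii), every term of $V\omega_{i,j}$ has word at most
$0c_1\cdots c_{h-1}$. Hence $VU(\eps)\subseteq U(0\eps)$. By Lemma~\ref{lem-gr} this
is an equality, and $\dim F^{-1}U(\eps)=\dim U(1\eps)$.

By Lemma~\ref{lem-digits}(i), $U(1\eps)$ is also spanned by the corresponding
$\theta_{i,j}$. If \eqref{eq-F} has any term, then Lemma~\ref{lem-digits}(iii) with
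$t=0$ gives $c_1=1$. The other values of $t$ give
$c'_1\cdots c'_{h-1}\le c_2\cdots c_h$. Thus $U(1\eps)\subseteq F^{-1}U(\eps)$, and
the dimensions agree.
\end{proof}

\section{Long words: proof of Theorems~\ref{thm-A} and~\ref{thm-B}(ii)}\label{sec-long}

For longer words $H(\eps)$ depends on $R$. However, once the first $h-1$ letters are
fixed, only three weights in each class modulo $P$ are relevant. This leaves no room
for the terms with carries to change a rank.

\begin{theorem}\label{thm-strict}
For every word $\eps$ one has $\gr H(\eps)=D(\eps)$.
\end{theorem}

By Proposition~\ref{prop-class}(i), this implies Theorem~\ref{thm-A}.

\begin{proof}
Proposition~\ref{prop-short} covers the lengths up to $h$. Suppose that $\eps$ has
length at least $h$ and $\gr H(\eps)=D(\eps)$. By Lemma~\ref{lem-gr}, the statement
for $0\eps$ and $1\eps$ follows once we show that $\dim VH(\eps)=\dim VD(\eps)$.

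\emph{Reduction to a subquotient.} Let $\eta$ consist of the first $h-1$ letters of
$\eps$. Then $H(\eps)$ lies between $T_\eta0=U^-(\eta)$ and $T_\eta H=U(\eta)$. By
Proposition~\ref{prop-short}, $V$ maps these two spaces onto $U^-(0\eta)$ and
$U(0\eta)$, and the same holds in $D$. Put
\[
 X=U(\eta)/U^-(\eta),\qquad Y=U(0\eta)/U^-(0\eta),\qquad
 Z=H(\eps)/U^-(\eta)\subseteq X .
\]
Let $V\colon X\to Y$ and $\bar V\colon\gr X\to\gr Y$ be the induced maps. Since
$\gr Z=D(\eps)/\bar U^-(\eta)$, it suffices to prove
\begin{equation}\label{eq-strict}
 \gr(Z\cap\ker V)=\gr Z\cap\ker\bar V .
\end{equation}
All these spaces split according to the weight modulo $P$, so we restrict to one
residue class. Let $\kappa$ be the number of ones in $\eta$, and let $w$ be the member
of the class with $\kappa P\le w<(\kappa+1)P$.

\emph{The possible weights.} A basis vector of $X$ has weight
$\lambda_{h-1}+(i_0+j)$, where $\kappa P\le\lambda_{h-1}<(\kappa+1)P$ and
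$0\le i_0+j<2P$. So its weight is $w$, $w+P$ or $w+2P$, and in the last case
$i_0+j\ge P$. A basis vector of $Y$ has weight $\lambda_h+j\ge\kappa P$, so its weight
is at least $w$.

\emph{Comparison of the kernels.} By Lemma~\ref{lem-monomial}(iii), $\exp(-q)$ is a
graded automorphism of $\gr X$. By part (i) of that lemma,
$V_0\colon\gr_{w+2P}X\to\gr Y$ is injective. So $\bar V$ is injective in weight
$w+2P$, and both sides of \eqref{eq-strict} vanish there.

Next, $V$ maps $X_{\le w+P}$ into $Y_{\le w}=\gr_wY$. Hence a vector
$z\in X_{\le w+P}$ is killed by $V$ if and only if its class in $\gr_{w+P}X$ is killed
by $\bar V$. This is \eqref{eq-strict} in weight $w+P$. Finally, $V$ and $\bar V$ are
both zero in weight $w$, so there both sides equal $\gr_wZ$.
\end{proof}

\begin{corollary}\label{cor-recursion}
Define subspaces of $S$ by $N^d_\emptyset=S^d$ and
\[
 N^d_{0\eps}=\Phi^{-1}N^{d+P}_\eps+S^{d+2P},\qquad
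 N^d_{1\eps}=\Phi^{-1}N^{d-P}_\eps\cap S^d .
\]
Then $\dim H(\eps)=\sum_d\dim N^d_\eps/S^{d+2P}$. Moreover, the word of every
indecomposable summand of $H$ has as many zeros as ones.
\end{corollary}

\begin{proof}
By induction, $N^d_\eps/S^{d+2P}$ is the degree $d$ part of $D(\eps)$. For $B=D$ the
quotient in Proposition~\ref{prop-class}(ii) is graded. Its bijection shifts the
degree by $P$ times the number of ones minus the number of zeros. If the quotient is
nonzero, this shift must vanish.
\end{proof}

\begin{remark}[The monomial member]\label{rem-monomial}
For $R=x^{p^h}$ we have $q=0$, and Lemma~\ref{lem-monomial} describes $D$ completely.
Each cycle of \eqref{eq-perm} contributes the module of the cyclic word that records
which of the cases (i) and (ii) occurs along the cycle.
\end{remark}

It is now convenient to identify $D$ with the ring $S[\pi]/(\pi^P)$. The class in
$D_d$ of a monomial $\mu$ of degree $d+2m$ corresponds to $\pi^m\mu$, so that
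$m=P-1-j$. Let $\cA_b$ be the subring spanned by the
$\pi^mx_0^{i_0}\cdots x_{h-1}^{i_{h-1}}$ with $m\ge i_{h-b}+\dots+i_{h-1}$.

\begin{lemma}\label{lem-images}
One has $V^bD=\cA_b$ for $1\le b\le h$, and $F^hD=G\cA_h$, where
\[
 G=\prod_{0\le i\le l<h}\exp(\pi\beta_{il}x_ix_l).
\]
\end{lemma}

\begin{proof}
The first statement is Proposition~\ref{prop-short} for the word $0\cdots0$. In
\eqref{eq-iterate} with $r=h$, the factors with $l<h$ multiply to a unit $G_1\in S$.
Every other factor pairs a variable of index less than $h$ with one of index at least
$h$. Hence the bijection $G_1^{-1}\Phi^h$ takes forms of degree $n$ to forms of degree
$hP-n$.

So $\Phi^hS^{d+hP}$ is spanned by the $G_1\mu$, where $\mu$ is a monomial of degree
$d+2m\le-d$. This inequality says that $m\ge\deg\mu$. The class of $G_1\mu$ in $D_d$
is $G\pi^m\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}\textup{(ii)}]
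By Theorem~\ref{thm-A} we may work in $D$. Since $\cA_h\subseteq\cA_b$ are rings,
$F^hD\subseteq V^bD$ holds if and only if $G\in\cA_b$. As $P\ge2$, the terms of $G$
that are linear in $\pi$ show that this forces $\beta_{il}=0$ for
$h-b\le i\le l<h$. That is, $a_0=\dots=a_{b-1}=0$. Conversely, under this condition
every $\pi\beta_{il}x_ix_l$ lies in $\cA_b$, and so does $G$.
\end{proof}

\section{Curves over finite fields: proof of Theorem~\ref{thm-C}}\label{sec-finite}

Throughout this section $n=h+1$, and $\Tr$ is the trace from $\F_{p^{2n}}$ to $\F_p$.

\subsection{Quadratic forms of rank two}
For $R$ as in \eqref{eq-family}, not necessarily monic, consider the separable
additive polynomial
\[
 E_R(x)=R(x)^{p^h}+\sum_{\nu=0}^h(a_\nu x)^{p^{h-\nu}}
\]
of degree $p^{2h}$, as in \cite{vdGvdV,BHMSSV}. If $R\in\F_{p^{2n}}[x]$, then the
quadratic form $\Tr(xR(x))$ has polar form $\Tr(x'^{\,p^h}E_R(x))$. Its radical
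therefore consists of the roots of $E_R$ in $\F_{p^{2n}}$.

Suppose that this form has rank two. It then has $(2p-1)p^{2h}$ zeros if it is split,
and $p^{2h}$ zeros otherwise. The affine rational points of $C_R$ lie over the zeros,
$p$ over each. So $C_R$ is maximal in the first case and minimal in the second.

\begin{proof}[Proof of Theorem~\ref{thm-C}\textup{(i)}]
Let $c\in\F_p^\times$. Among the $p^n+1$ solutions of $u^{p^n+1}=c$ in $\F_{p^{2n}}$,
choose one with $u^2\ne c$. Then $u\notin\F_p$. Put
\[
 R=(u^2-c)x+2\sum_{\nu=1}^h(u^{p^\nu+1}-c)x^{p^\nu}.
\]
Here $a_0\ne0$, and $a_h=2u(u-u^p)^{p^h}\ne0$. The identity
$\Tr(z)^2=\Tr\big(z^2+2\sum_{\nu=1}^hz^{p^\nu+1}+z^{p^n+1}\big)$ gives
\[
 \Tr(xR(x))=\Tr(ux)^2-c\Tr(x)^2 .
\]
This form has rank two, and it is split exactly when $c$ is a square in $\F_p$.
\end{proof}

\subsection{A sequence of Lagrangians}
Let $R$ be monic again. Let $\cE$ be the $2h$-dimensional space of operators on $S$
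spanned by the $x_\nu$ and $\partial_\nu=\partial/\partial x_\nu$. Put
$\varphi(A)=\Phi A\Phi^{-1}$. For $i\in\Z$ put $e_i=\varphi^i(x_0)$ and
$L_i=\Span\{e_i,\dots,e_{i+h-1}\}$.

\begin{lemma}\label{lem-recurrence}
One has $e_\nu=x_\nu$ for $0\le\nu<h$, and $e_he_0-e_0e_h=1$. Any $2h$ consecutive
$e_i$ form a basis of $\cE$, and
\begin{equation}\label{eq-recurrence}
 \sum_{\nu=0}^h\big(a_\nu^{p^h}e_{h+\nu}+a_\nu^{p^{h-\nu}}e_{h-\nu}\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-Phi}, conjugation by $\Phi_0$ raises the indices of $x_\nu$ and
$\partial_\nu$ for $\nu<h-1$. It sends $x_{h-1}$ to $\partial_0$ and $\partial_{h-1}$
to $-x_0$. Write $q=x_0(a_0x_0+\ell)$. Then $q^P=x_0^P\ell^P$, and $\partial_\nu q$
lies in the ideal $(x_0,\ell)$. Since $\ell^p=0$, we get $q^P\partial_\nu q=0$. Hence
conjugation by $\exp(q)$ sends $\partial_\nu$ to $\partial_\nu-(\partial_\nu q)$.

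It follows that $\varphi$ is a $p$-linear bijection of $\cE$, that $e_\nu=x_\nu$ for
$\nu<h$, and that
\[
 \partial_0=a_0e_0+\sum_{\nu=0}^ha_\nu e_\nu,\qquad
 \varphi(\partial_\nu)=\partial_{\nu+1}-a_{\nu+1}e_0\quad(0\le\nu<h),
\]
with the convention $\partial_h=0$. These formulas give the commutator and show that
the $e_i$ span $\cE$. Computing $\varphi^h(\partial_0)$ from each of them gives
\eqref{eq-recurrence}. The extreme coefficients in \eqref{eq-recurrence} and in its
translates under $\varphi$ equal $1$. So any $2h$ consecutive $e_i$ span $\cE$.
\end{proof}

Let $\Omega=x_0^P\cdots x_{h-1}^P$. It spans $D_{hP}$.

\begin{lemma}\label{lem-vacuum}
Assume $a_0\ne0$. Then $\Phi^{\pm n}\Omega\equiv c_\pm(1+q_\pm)\pmod{S^4}$, where
$c_\pm\in k^\times$ and $q_\pm$ is a quadratic form. The operators
$\partial_\nu-(\partial_\nu q_\pm)$ span $L_{\pm n}$.
\end{lemma}

\begin{proof}
Up to a scalar, \eqref{eq-recurrence} is the only relation among $e_0,\dots,e_{2h}$.
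Its coefficient at $e_h$ is $2a_0^{p^h}\ne0$. Hence $L_0\cap L_n=0$, and also
$L_{-n}\cap L_0=0$. So $L_{\pm n}$ has a basis $\partial_\nu-\ell_\nu^\pm$ with linear
forms $\ell_\nu^\pm$.

Since $L_0$ kills $\Omega$, these operators kill the nonzero even polynomial
$\Phi^{\pm n}\Omega$. Its lowest homogeneous part is then killed by every
$\partial_\nu$, so it is a constant. Comparing terms of degree one gives
$\partial_\nu q_\pm=\ell_\nu^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}\textup{(ii)}]
One direction is standard (compare \cite{GarciaTafazolian}). For a maximal or minimal
curve over $\F_{p^{2n}}$, the Frobenius endomorphism of the Jacobian is $\mp p^n$. On
the Dieudonn\'e module of its $p$-divisible group we get $F^{2n}=\mp F^nV^n$, so
$F^n=\mp V^n$. The two images remain equal after reduction modulo $p$ and extension of
scalars to $k$.

Conversely, suppose that $F^nH=V^nH$. By Theorem~\ref{thm-A}, $F^nD=V^nD$. In degree
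$-P$ this says that $\Phi^n\Omega$ and $\Phi^{-n}\Omega$ are proportional modulo
$S^P$. As $P\ge4$, Lemma~\ref{lem-vacuum} gives $q_+=q_-$, hence $L_n=L_{-n}$.
Applying $\varphi$, we get $L_{i+2n}=L_i$ for all $i$. Since $L_{1-h}\cap L_0=ke_0$,
it follows that $e_{2n}=\zeta e_0$ for some $\zeta\in k^\times$. Applying
$\varphi^{2n}$ to $e_he_0-e_0e_h=1$ gives $\zeta^{p^h+1}=1$.

Let $v$ be a root of $E_R$. The sequence $(v^{p^i})$ satisfies \eqref{eq-recurrence}
and its translates. So some linear form on $\cE$ sends each $e_i$ to $v^{p^i}$, and
therefore $v^{p^{2n}}=\zeta v$. Fix a root $v_0\ne0$ and put $R_1(x)=v_0R(v_0x)$. Then
$C_{R_1}\cong C_R$ and $E_{R_1}(x)=v_0^{p^h}E_R(v_0x)$.

The roots $v/v_0$ of $E_{R_1}$ and its leading coefficient $(v_0^{p^h+1})^{p^h}$ all
lie in $\F_{p^{2n}}$. Hence $E_{R_1}$, and with it $R_1$, is defined over
$\F_{p^{2n}}$. The form $\Tr(xR_1(x))$ has rank $2n-2h=2$, so $C_{R_1}$ is maximal or
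minimal. There are finitely many possible $R_1$, and each has finitely many monic
rescalings.
\end{proof}

\section{Variation in the family: proof of Theorem~\ref{thm-D}}\label{sec-variation}

For $h=1$ the locus $a_0=0$ is a single curve. For $h\ge2$, Theorem~\ref{thm-B}(ii)
with $b=2$ separates its members with $a_1=0$ from those with $a_1\ne0$.

Now consider the locus $a_0\neq0$. If $p\ge5$, then by Theorem~\ref{thm-C} the
equality $F^{h+1}H=V^{h+1}H$ holds on a nonempty finite subset. So the type is not
constant. For the rest of this section $p=3$.

\subsection{The case $h\le2$}
Let $I_n$ be the $\mathrm{BT}_1$ module of dimension $2n$ generated by one vector $e$
with $F^ne=V^ne$.

\begin{lemma}\label{lem-split}
Let $B=B_0\oplus\dots\oplus B_n$ be a $\mathrm{BT}_1$ module in which $F$ and $V$ raise
the index by one. Suppose that $F^n,V^n\colon B_0\to B_n$ are bijective. Then
$B\cong I_n^{\dim B_0}\oplus B'$ for a graded submodule
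$B'\subseteq B_1\oplus\dots\oplus B_{n-1}$.
\end{lemma}

\begin{proof}
For $0<t<n$ put $B'_t=B_t\cap\ker F^{n-t}\cap\ker V^{n-t}$. Since $FV=VF=0$, we have
$B_t=F^tB_0\oplus V^tB_0\oplus B_t'$, and $B'=\bigoplus B'_t$ is a submodule. By
Lang's theorem, $B_0$ has a basis of vectors with $F^ne=V^ne$.
\end{proof}

\begin{proposition}\label{prop-small}
Let $p=3$ and $a_0\ne0$. Then $H\cong I_2\oplus I_1$ if $h=1$, and
$H\cong I_3\oplus I_2^2\oplus I_1^2$ if $h=2$.
\end{proposition}

\begin{proof}
The even part of $D$ runs from the line $D_{2h}$ to the line $D_{-2}$. By
Lemma~\ref{lem-vacuum}, $F^{h+1}$ and $V^{h+1}$ are bijections between them. The odd
part runs from $D_{2h-1}$ to $D_{-1}=\Span\{\pi x_\nu\}$, both of dimension $h$. By
Lemma~\ref{lem-images}, $F^h$ and $V^h$ are bijections between them. So
$I_{h+1}\oplus I_h^h$ splits off.

For $h=1$ nothing remains. For $h=2$ there remains a $\mathrm{BT}_1$ module of
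dimension $4$ in degrees $2$ and $0$. In such a module $F$ and $V$ are bijections
between the two degrees, so it is $I_1^2$.
\end{proof}

\subsection{The case $h\ge3$}

\begin{proposition}
Let $p=3$ and $h\ge3$. The rank of the map
$F^{h-1}\colon\ker V^2\to H/V^2H$ is not constant on the locus $a_0\ne0$.
\end{proposition}

\begin{proof}
We work in $D$. Put $N_d=S^d\cap\Phi^{-2}S^d$. Then $N_d/S^{d+2P}$ is the degree $d$
part of $\ker F^2=D(10)$. By Proposition~\ref{prop-short}, $N_d$ and $D/V^2D$ have
monomial bases that do not depend on $R$. The degree $d$ part of $\ker V^2$ is
$\Phi^2N_d/S^{d+2P}$.

So in each degree the rank in question is that of a fixed submatrix of the matrix of
$\Phi^{h+1}$. The entries are polynomials in the $a_\nu$, and all these ranks are
maximal for general $R$. It therefore suffices to find one degree in which the rank
drops at a point with $a_0\ne0$.

Take $d=2h-2$, and write $u,v,t,w,w'$ for $x_{h-2},x_{h-1},x_h,x_{2h-1},x_{2h}$. The
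space $N_d$ is spanned by the $x_0^2\cdots x_{h-3}^2\,\mu$ with
$\mu\in\{u^2,uv,v^2\}$. The target $(D/V^2D)_0$ has the basis
$\mu'\in\{u^2,uv,v^2\}$. By \eqref{eq-iterate}, the entry indexed by $(\mu',\mu)$ is
the coefficient of $\mu'\,t^2\,w^2w'^2/\sigma^{h+1}(\mu)$ in
\[
 \exp\big((v+\beta_{h,2h-1}t)w\big)\exp(tw')
 \prod_{h-2\le i\le l\le h}\exp(\beta_{il}x_ix_l).
\]
The coefficients of $w'^2,ww',w^2$ in the first two factors form a basis of
$\Span\{t^2,tv,v^2\}$. From the last product only the quadratic part
$q'=\sum\beta_{il}x_ix_l$ contributes. After column operations, the entries are the
coefficients of $\mu't^2$ in $t^2q'$, $tvq'$ and $v^2q'$. They form the matrix
\[
 \begin{pmatrix}
 \beta_{h-2,h-2}&0&0\\
 \beta_{h-2,h-1}&\beta_{h-2,h}&0\\
 \beta_{h-1,h-1}&\beta_{h-1,h}&\beta_{h,h}
 \end{pmatrix}.
\]
Its diagonal entries are powers of $a_0$, $a_2$ and $a_0$. As $h\ge3$, the coefficient
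$a_2$ is free, and the rank drops when $a_2=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm-D}.

\section{Height one: proof of Theorem~\ref{thm-E}}\label{sec-h1}

Let $h=1$, and put $z=v_1/v_2$ and $z_i=z^{p^{-2i}}$. The number of distinct $z_i$ is
$\delta$. For $e\in\{0,1\}$ let $W=S^e$ be the even or odd part of $S$. It has
dimension $n=M+1-e$.

\subsection{Osculating spaces}

\begin{lemma}\label{lem-osculating}
One can identify $W$ with the space $k[t]_{<n}$ of polynomials of degree less than $n$
so that, for all $m\ge0$ and $i\in\Z$, the subspace $\Phi^{-2i}S^{2m+e}$ consists of
the multiples of $(t-z_i)^m$.
\end{lemma}

\begin{proof}
Send $x_0^{2m+e}$ to the binary form $2^mX^lY^m/l!$, where $l+m=n-1$. Then $S^{2m+e}$
consists of the multiples of $Y^m$. Multiplication by $x_0^2$ becomes
$2Y\partial/\partial X$, so $\exp(q)$ becomes the substitution $X\mapsto X+2a_0Y$.
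Also $\Phi_0(X^lY^m)=\gamma_lX^mY^l$, where
\[
 \gamma_l=\frac{2^{l-m}\,l!}{m!\,(2l+e)!},\qquad
 \frac{\gamma_{l+1}}{\gamma_l}=\frac{4(l+1)m}{(2l+e+1)(2l+e+2)}=-1 .
\]
The last equality uses $2m\equiv-(2l+1+2e)\pmod p$. So, up to a constant, $\Phi$ is
the $p$-linear substitution $X\mapsto-Y$, $Y\mapsto X+2a_0Y$.

The iterates $Y_i$ of $Y$ satisfy $Y_{i+1}=2a_0^{p^i}Y_i-Y_{i-1}$. The vectors
$(-1)^i(v_1^{p^i},v_2^{p^i})$ satisfy the same recurrence, and two consecutive ones
are independent because $z\notin\F_p$. After a linear change of coordinates and
dehomogenization, $Y_i$ is therefore proportional to $t-z^{p^i}$.
\end{proof}

For $1\le m\le M$ put $d=2m+e$ and $A=S^d$, and let $A_i=\Phi^{-2i}A$. These $d$
represent all classes modulo $P$, and $S^{d+P}=0$ and $S^{d-P}=W$. Hence $D$ is the
direct sum, over $e$ and $m$, of the modules
\[
 B=D_d\oplus D_{d-P}\oplus D_{d-2P}=A\oplus W\oplus W/A .
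\]
For $N\subseteq W$ put $\langle N\rangle=0\oplus\Phi^{-1}N\oplus W/A$. Then
$T_0B=T_10=\langle A\rangle$, and
\begin{equation}\label{eq-three}
\begin{aligned}
 T_0\langle N\rangle&=0\oplus0\oplus(A+\Phi^{-2}N)/A,&\quad
 T_1T_0\langle N\rangle&=\langle A+\Phi^{-2}N\rangle,\\
 T_1\langle N\rangle&=(A\cap\Phi^{-2}N)\oplus W\oplus W/A,&
 T_0T_1\langle N\rangle&=\langle A\cap\Phi^{-2}N\rangle .
\end{aligned}
\end{equation}
Also $T_0^2\langle N\rangle=0$ and $T_1^2\langle N\rangle=B$.

\subsection{The general type}
Call two subspaces of $W$ \emph{transverse} if their intersection is $0$ or their sum
is $W$. Call the triple $(W,\Phi,A)$ \emph{general} if $A_0$ is transverse to every
subspace $A_1*(A_2*(\cdots*A_r))$, where each $*$ is $+$ or $\cap$.

\begin{lemma}\label{lem-general}
If $(W,\Phi,A)$ is general, then $B\cong K_{m,n}$.
\end{lemma}

\begin{proof}
The definition of $B$ and the formulas \eqref{eq-three} make sense for any $p$-linear
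bijection $\Phi$ of an $n$-dimensional space and any $A$ of codimension $m$. For a
general triple, every $\dim B(\eps)$ depends only on $m$, $n$ and $\eps$. By
Proposition~\ref{prop-class}(i), it suffices to treat one general triple.

Take a basis $\xi_i$ ($i\in\Z/n$) and choose $\Phi$ with $\Phi^2\xi_i=\xi_{i-m}$. Such
a square root exists by Lang's theorem. Put $N_c=\Span\{\xi_{n-c},\dots,\xi_{n-1}\}$
and $A=N_{n-m}$. The space $\Phi^{-2}N_c=\Span\{\xi_{m-c},\dots,\xi_{m-1}\}$ is
transverse to $A$, and its sum and intersection with $A$ are again among the $N_c$. So
the triple is general.

Let $u_i=\Phi^{-1}\xi_i$ in the middle summand of $B$. Let $w_i$ be $\xi_i\in A$ for
$m\le i<n$, and the class of $\xi_i$ in $W/A$ for $0\le i<m$. Up to the sign of $V$,
these vectors satisfy the relations of $K_{m,n}$.
\end{proof}

\begin{lemma}\label{lem-transcendental}
If $z$ is transcendental over $\F_p$, then $(W,\Phi,A)$ is general.
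\end{lemma}

\begin{proof}
Choose a non-archimedean absolute value on $k$ with $|z|<1$, and let $\tilde k$ be its
residue field. Then $|z_0|<|z_1|<\cdots$. For a subspace $N\subseteq k[t]_{<n}$,
substitute $z_it$ for $t$ and reduce the elements with integral coefficients. This
gives a subspace $\rho_i(N)\subseteq\tilde k[t]_{<n}$ of the same dimension. Call $N$
\emph{$i$-good} if $\rho_i(N)$ contains no nonzero multiple of $t^{\dim N}$. The space
$\rho_i(A_i)$ consists of the multiples of $(t-1)^m$, so $A_i$ is $i$-good.

By descending induction on $i$, it suffices to prove the following. If $N$ is
$(i+1)$-good, then $N$ is transverse to $A_i$, and both $A_i\cap N$ and $A_i+N$ are
$i$-good.

Let $c=\dim N$. Then $N$ has a basis
$(t/z_{i+1})^a+\sum_{b\ge c}\gamma_{ab}(t/z_{i+1})^b$, for $0\le a<c$, with
$|\gamma_{ab}|\le1$. Since $|z_i/z_{i+1}|<1$, we get $\rho_i(N)=\tilde k[t]_{<c}$.
This is transverse to $\rho_i(A_i)$. Hence $N$ is transverse to $A_i$. By comparing
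dimensions, $\rho_i$ commutes with their sum and their intersection.

The reduced intersection is $(t-1)^m\tilde k[t]_{<c-m}$, so $A_i\cap N$ is $i$-good.
If $c\ge m$, the sum is $W$. If $c<m$, let $\psi$ be a multiple of $t^{c+n-m}$ in the
reduced sum. Its $c$-th derivative has degree less than $n-c$ and is divisible by
$t^{n-m}(t-1)^{m-c}$, so it vanishes. As $n\le p$, this gives $\deg\psi<c$, hence
$\psi=0$.
\end{proof}

If $v_1,v_2$ are roots of $x^{p^2}+bx^p+b'x$, then substituting for $v_1^{p^2}$ and
$v_2^{p^2}$ shows that
\begin{equation}\label{eq-Delta}
 \Delta=v_1^pv_2-v_1v_2^p=v_2^{p+1}(z^p-z)\qquad\text{satisfies}\qquad
 \Delta^p=b'\Delta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-E}\textup{(i)}]
The curves form a family of smooth plane curves over the $a_0$-line, and the
Ekedahl--Oort strata are locally closed \cite{Oort}. So all but finitely many members
have the type of the generic fibre. After enlarging $k$, we may assume that $a_0$ is
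transcendental over $\F_p$.

By \eqref{eq-Delta}, $v_2^{p+1}(z^p-z)\in\F_p^\times$. If $z$ were algebraic, then
$v_2$ and $a_0$ would be algebraic too. So Lemmas~\ref{lem-general}
and~\ref{lem-transcendental} apply to every summand $B$.
\end{proof}

\subsection{The superspecial rank}

\begin{proof}[Proof of Theorem~\ref{thm-E}\textup{(ii)}]
By \eqref{eq-three},
\[
 (T_0T_1)^rB=\langle A_0\cap\dots\cap A_{r-1}\rangle,\qquad
 (T_0T_1)^r0=0\oplus0\oplus(A_0+\dots+A_r)/A .
\]
By Proposition~\ref{prop-class}(ii), the multiplicity of $K_{1,1}$ in $B$ is
$\dim\bigcap_iA_i+\codim\sum_iA_i$. For $m=n=M$ we have $A=0$, and this equals $M$.

Let $m<n$. By Lemma~\ref{lem-osculating}, the first term is $\max\{0,n-\delta m\}$.
The apolarity pairing on $k[t]_{<n}$ is perfect, since $n\le p$. Under it, $A_i^\perp$
consists of the multiples of $(t-z_i)^{n-m}$. So the second term is
$\max\{0,n-\delta(n-m)\}$. Summing over all summands gives
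\[
 M+2\sum_{m\ge1}\big(\max\{0,M+1-\delta m\}+\max\{0,M-\delta m\}\big),
\]
which is the stated formula.

This number is strictly decreasing for $1\le\delta\le M+1$, so it remains to realize
each such $\delta$. Take $z\notin\F_p$ of degree $\delta$ over $\F_{p^2}$, choose
$v_2$ with $v_2^{p+1}(z^p-z)=1$, and put $v_1=zv_2$. By \eqref{eq-Delta}, the monic
polynomial with root set $\F_pv_1+\F_pv_2$ has $b'=1$. It is therefore
$x^{p^2}+2a_0^px^p+x$ for some $a_0$.
\end{proof}

\begin{example}
The curves $y^7-y=x^8+a_0x^2$ with $a_0=1,2,3$ have genus $21$, and by \cite{AFTV}
they have the same Cartier ranks. The least positive power of $t$ that is constant
modulo $t^2+2a_0t+1$ in $\F_7[t]$ is $t^7$, $t^4$ and $t^3$, respectively. These
exponents are the degrees of $z$ over $\F_7$, so $\delta=7,2,3$. The superspecial
ranks are $3$, $9$ and $5$.
\end{example}

\begin{question}\label{q-generic}
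Remark~\ref{rem-monomial}, Proposition~\ref{prop-small} and Theorem~\ref{thm-E}(i)
solve the recursion of Corollary~\ref{cor-recursion} in special cases. Is there a
closed description of the indecomposable summands of $D$ for general $R$ and
arbitrary $p$ and $h$?
\end{question}

\end{document}
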